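# Monopoles with binomial spectral curves are Platonic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Euclidean $SU(2)$ monopoles whose spectral curve has the form $\eta^n+a(\zeta)\eta^{n-m}=0$ with $3\le m\le n$. Up to rotation there are exactly four: the tetrahedral, cubic, octahedral and dodecahedral monopoles. We assume no spatial symmetry, smoothness or bound on the charge. In particular, the only monopole in the full trigonal family studied by Braden and Enolski is the tetrahedral one. The main tool is an inequality for the Ercolani–Sinha differential, valid in every charge. We also prove Braden and Enolski's conjecture on the number of real zeros of the theta function of their symmetric trigonal curves.

## 1. Introduction

A charge $n$ Euclidean $SU(2)$ monopole is determined, up to gauge equivalence, by its spectral curve $S\subset T\mathbb P^1$ [H1, H2]:
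$$P(\eta,\zeta)=\eta^n+a_1(\zeta)\eta^{n-1}+\dots+a_n(\zeta)=0,\qquad \deg a_r\le 2r.$$
The coefficients satisfy the reality condition
$$a_r(\zeta)=(-1)^r\zeta^{2r}\,\overline{a_r(-1/\bar\zeta)}. \tag{1}$$
The monopole is *centred* if $a_1=0$. Rotations of $\mathbb R^3$ act on $T\mathbb P^1$ through $PSU(2)$.

Let $L^s$ be the line bundle with transition function $e^{-s\eta/\zeta}$. Hitchin's characterisation of spectral curves includes two transcendental conditions:

* $L^2$ is trivial on $S$. Written in terms of periods, this is the Ercolani–Sinha constraint [ES].
* $H^0(S,L^s(n-2))=0$ for $0<s<2$.

### Known results

Hitchin, Manton and Murray [HMM] constructed a tetrahedral 3-monopole and a cubic 4-monopole. They also showed that no icosahedrally symmetric curve $\eta^6+a(\zeta)=0$ is a spectral curve. Houghton and Sutcliffe [HS] constructed an octahedral 5-monopole and a dodecahedral 7-monopole. These four *Platonic monopoles* have spectral curves of the form
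$$\eta^{n-m}\bigl(\eta^m+a(\zeta)\bigr)=0, \tag{2}$$
with the following data.

| monopole | $(n,m)$ | the roots of $a$ are the vertices of a regular |
|---|---|---|
| tetrahedral | $(3,3)$ | octahedron |
| cubic | $(4,4)$ | cube |
| octahedral | $(5,4)$ | cube |
| dodecahedral | $(7,6)$ | icosahedron |

Braden and Enolski [BE1] studied the smooth curves $\eta^3+a(\zeta)=0$ and reduced the Ercolani–Sinha constraint to conditions on four periods. They solved these conditions in the subfamily
$$\eta^3+\chi(\zeta^6+b\zeta^3-1)=0,\qquad \chi,b\in\mathbb R. \tag{3}$$
The solutions are indexed by coprime integers $n_1,m_1$ with $(m_1+n_1)(m_1-2n_1)<0$. Put $F(t)={}_2F_1(\frac13,\frac23;1;t)$. Then $t\in(0,1)$, $\alpha>0$, $b$ and $\chi$ are determined by
$$\begin{gathered}\frac{F(t)}{F(1-t)}=\frac{2n_1-m_1}{m_1+n_1},\qquad \alpha^6=\frac t{1-t},\qquad b=\alpha^{-3}-\alpha^3,\\ \chi^{1/3}=-(n_1+m_1)\frac{2\pi}{3\sqrt3}\,\frac{\alpha}{(1+\alpha^6)^{1/3}}\,F(t).\end{gathered} \tag{4}$$
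They conjectured that Hitchin's vanishing condition fails at exactly $2(|n_1|-1)$ points of $(0,2)$.

In [BE2] they showed that the only monopoles in the subfamily (3) are tetrahedral. The conjectured count was left open; see [BE3, §8]. Braden and Disney-Hogg [BDH] later listed the possible charge 3 curves with automorphisms and studied those having an elliptic quotient by a group of automorphisms. The general curve $\eta^3+a(\zeta)=0$ is on their list but has no such quotient. To my knowledge, the theorem of [BE2] is the strongest earlier uniqueness result for this family.

### New results

**Theorem A.** *Let $3\le m\le n$, and let $a$ be any polynomial of degree at most $2m$. The curve (2) is the spectral curve of a monopole if and only if it is a rotation of the spectral curve of one of the four Platonic monopoles.*

For $n=3$ this extends [BE2] from the two-parameter family (3) to all sextics, including those with repeated roots. It therefore decides the existence problem for the whole family of [BE1]. The theorem also decides the corresponding problem in every higher charge.

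The proof replaces the vanishing condition by the following inequality. Here $\operatorname{fp}\int_0^2$ denotes the constant term in the expansion of $\int_\varepsilon^{2-\varepsilon}$ as $\varepsilon\to0$.

**Theorem B.** *Consider a centred monopole of charge $n\ge2$, with Nahm data $T_i(s)$, and put $U=-\sum_i\operatorname{tr}T_i^2$. There are nowhere vanishing holomorphic functions $f$ on $S\cap\{\zeta\ne\infty\}$ and $\tilde f$ on $S\cap\{\zeta\neq0\}$, with $f=e^{2\eta/\zeta}\tilde f$, such that*
$$\sum_{k=1}^n\eta_k\frac{d}{d\zeta}\log f(\eta_k(\zeta),\zeta)+\frac13\frac{d^2a_2}{d\zeta^2}
=-\frac23\operatorname{fp}\!\int_0^2U\,ds<\frac{n(n^2-1)}3$$
*wherever the roots $\eta_1(\zeta),\dots,\eta_n(\zeta)$ of $P$ are distinct.*

Our last result is the conjecture of [BE1]. For a curve (3), let $\vartheta(s)$ be Riemann's theta function along the flow $s\mapsto L^s(1)$. Thus $\vartheta(s)=0$ exactly when $L^s(1)$ has a nonzero section.

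**Theorem C.** *For the curve given by (3) and (4), $\vartheta$ has exactly $2(|n_1|-1)$ zeros in $(0,2)$. All of them are simple.*

From monopole theory we use only Hitchin's correspondence and the existence of the four Platonic monopoles.

Several ideas come from earlier work. The construction of $f$ from cyclic vectors follows Donaldson [D]. The differential $d\log f$ is that of Ercolani and Sinha [ES]. Hitchin [H3] and Bielawski [Bi] related integrals of $\operatorname{tr}T_i^2$ to theta functions in their study of Kähler potentials. For $n=3$, the elliptic curve of §4 is the one in the Weierstrass reduction of [BE1]. The passage to a genus two quotient in §6 is taken from [BE2].

## 2. The trivialisation defined by Nahm data

By [H2], a centred monopole of charge $n\ge2$ gives analytic maps $T_1,T_2,T_3:(0,2)\to\mathfrak{su}(n)$ with
$$T_1'=[T_2,T_3],\qquad T_2'=[T_3,T_1],\qquad T_3'=[T_1,T_2].$$
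They extend meromorphically to $s=0$ and $s=2$. There they have simple poles, whose residues define the irreducible $n$-dimensional representation of $\mathfrak{su}(2)$. Put
$$A_0=T_1+iT_2,\qquad A_1=-2iT_3,\qquad A_2=T_1-iT_2,$$
$$A=A_0+A_1\zeta+A_2\zeta^2,\qquad B=\tfrac12A_1+A_2\zeta.$$
Then $A'=[A,B]$ and $P=\det(\eta+A)$. In §§2–3 a prime denotes $d/ds$.

Fix an endpoint $c\in\{0,2\}$ and write $t=s-c$. The following fact is standard.

**Lemma 1.** *We have $T_i=R_i/t+O(t)$.*

*Proof.* Write $T_i=R_i/t+C_i+O(t)$ and $\delta_i=\operatorname{ad}R_i$. Nahm's equations give
$$[\delta_i,\delta_k]=-\sum_l\epsilon_{ikl}\delta_l,\qquad \delta_iC_k=\delta_kC_i.$$
Hence $\sum_i\delta_iC_i=-\sum_{i,k,l}\epsilon_{ikl}\delta_k\delta_lC_i=0$. It follows that
$$\sum_i\delta_i^2C_k=\sum_i\delta_i\delta_kC_i=\delta_k\sum_i\delta_iC_i-\sum_{i,l}\epsilon_{ikl}\delta_lC_i=0.$$
The $\delta_i$ are skew-adjoint, so $C_k$ commutes with every $R_i$. By Schur's lemma $C_k$ is scalar. It is also traceless, so it is zero. ∎

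Put $N_0=R_1+iR_2$, $N_2=R_1-iR_2$, $H=-iR_3$ and $N=N_0+2H\zeta+N_2\zeta^2$. Then
$$tA=N+O(t^2),\qquad tB=H+\zeta N_2+O(t^2),$$
and $[H,N_0]=N_0$, $[H,N_2]=-N_2$. Since $\det(\eta+tA)=t^nP(\eta/t,\zeta)\to\eta^n$, we have $N^n=0$.

Let $j=(n-1)/2$. By irreducibility there is a basis of row vectors $\ell_r=\ell_0N_0^r$, for $0\le r<n$, with
$$\ell_rH=(j-r)\ell_r,\qquad \ell_rN_2\in\mathbb C\ell_{r-1},$$
where $\ell_{-1}=0$. In particular,
$$\ell_0N^r\in\ell_r+\operatorname{span}(\ell_0,\dots,\ell_{r-1}). \tag{5}$$

Consider the equation $\psi'=\psi B$ for a row vector. Its residue $H+\zeta N_2$ has eigenvalues $j,j-1,\dots,-j$, and $\ell_0$ is an eigenvector for $j$. The Frobenius method gives a unique solution
$$\psi_c=|t|^j\bigl(\ell_0+O(t^2)\bigr)$$
in which the bracket is holomorphic in $t$. There is no linear term because $tB$ has none. The solution is entire in $\zeta$.

Let $W_c$ be the matrix with rows $\psi_cA^r$, for $0\le r<n$. The Lax equation gives $W_c'=W_cB$. Near $s=c$,
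$$W_c=\operatorname{diag}\bigl(|t|^jt^{-r}\bigr)_{0\le r<n}\,\bigl(\widehat W_c(\zeta)+O(t^2)\bigr), \tag{6}$$
where $\widehat W_c$ has rows $\ell_0N^r$ and is invertible by (5). So $W_c$ is invertible for all $s\in(0,2)$ and $\zeta\in\mathbb C$. In other words, $\psi_c$ is a cyclic vector for $A$.

The rows of $W_0$ form a basis of solutions. Hence there is a unique polynomial $f(\eta,\zeta)$ of degree less than $n$ in $\eta$, with coefficients entire in $\zeta$ and independent of $s$, such that $\psi_2=\psi_0f(-A,\zeta)$. Then
$$W_2=W_0\,f(-A,\zeta). \tag{7}$$
So $f(-A,\zeta)$ is invertible, and $f$ has no zero on $S\cap\{\zeta\ne\infty\}$.

**Lemma 2.** *There is a polynomial $\tilde f$ in $\eta/\zeta^2$, with coefficients entire in $1/\zeta$ and with no zero on $S\cap\{\zeta\ne0\}$, such that for $\zeta\neq0,\infty$,*
$$f\equiv e^{2\eta/\zeta}\tilde f\pmod P. \tag{8}$$

*Proof.* Repeat the construction with $A/\zeta^2$ in place of $A$, and with
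$$\tilde B=B-A/\zeta=-\tfrac12A_1-A_0/\zeta$$
in place of $B$. The residue of $\tilde B$ is $-H-N_0/\zeta$, whose $j$-eigenspace is spanned by $\ell_{n-1}$. We obtain cyclic solutions $\tilde\psi_c=|t|^j(\ell_{n-1}+O(t^2))$ of $\tilde\psi'=\tilde\psi\tilde B$. We also obtain a nowhere vanishing $\tilde f$ with $\tilde\psi_2=\tilde\psi_0\,\tilde f|_{\eta=-A}$.

The vector $\psi_c\exp(-tA/\zeta)$ solves the same equation as $\tilde\psi_c$, and it is $|t|^j$ times a holomorphic function of $t$. It is therefore a multiple of $\tilde\psi_c$. Its leading coefficient is $\ell_0\exp(-N/\zeta)$. Reading off the $\ell_{n-1}$-component from (5) and $N^n=0$, we find
$$\psi_c\exp\bigl(-(s-c)A/\zeta\bigr)=\frac{(-\zeta)^{1-n}}{(n-1)!}\,\tilde\psi_c.$$
Comparing $c=0$ with $c=2$ gives
$$\psi_0\,\bigl(e^{-2\eta/\zeta}f-\tilde f\bigr)\big|_{\eta=-A}=0.$$
Since $\psi_0$ is cyclic, this implies (8). ∎

**Lemma 3.** *If $\eta$ divides $P$, then $f(0,\zeta)$ is constant. Moreover, $\eta^2$ does not divide $P$.*

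*Proof.* Write
$$f=f_0(\zeta)+\eta f_1(\zeta)+\cdots,\qquad \tilde f=\tilde f_0(1/\zeta)+\eta\zeta^{-2}\tilde f_1(1/\zeta)+\cdots.$$
If $\eta\mid P$, then (8) gives $f_0=\tilde f_0$. So $f_0$ is a nonzero constant.

If $\eta^2\mid P$, then (8) also gives $f_1(\zeta)=2f_0/\zeta+\zeta^{-2}\tilde f_1(1/\zeta)$. The coefficients of $\zeta^{-1}$ on the two sides disagree. ∎

## 3. Proof of Theorem B

**The identity.** For $c=0,2$ define
$$G_c(s)=\operatorname{tr}\bigl(AW_c^{-1}\partial_\zeta W_c\bigr).$$
The matrix $W_cAW_c^{-1}$ is independent of $s$. Since $\partial_\zeta B=A_2$, we also have $\bigl((\partial_\zeta W_c)W_c^{-1}\bigr)'=W_cA_2W_c^{-1}$. Therefore
$$G_c'=\operatorname{tr}(AA_2).$$

The diagonal factor in (6) does not depend on $\zeta$, so
$$W_c^{-1}\partial_\zeta W_c=\widehat W_c^{-1}\partial_\zeta\widehat W_c+O(t^2).$$
By Lemma 1, the Laurent expansion of $G_c$ at $s=c$ has no constant term. Put $\Phi=f(-A,\zeta)$, which commutes with $A$. Using (7), we obtain for any $s\in(0,2)$
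$$\operatorname{fp}\!\int_0^2\operatorname{tr}(AA_2)\,ds=G_0(s)-G_2(s)=-\operatorname{tr}\bigl(A\Phi^{-1}\partial_\zeta\Phi\bigr).$$

Where the $\eta_k$ are distinct, write locally $A=-V\operatorname{diag}(\eta_k)V^{-1}$. The derivative of $V$ contributes the commutator $[(\partial_\zeta V)V^{-1},\Phi]$ to $\partial_\zeta\Phi$. This term has zero trace against $A\Phi^{-1}$. Hence
$$\operatorname{fp}\!\int_0^2\operatorname{tr}(AA_2)\,ds=\sum_k\eta_k\frac d{d\zeta}\log f(\eta_k(\zeta),\zeta). \tag{9}$$

Finally, $a_2=-\frac12\operatorname{tr}A^2$ and $\operatorname{tr}(A_1^2-4A_0A_2)=4U$. Thus
$$\frac{d^2a_2}{d\zeta^2}=-\operatorname{tr}\bigl((\partial_\zeta A)^2\bigr)-2\operatorname{tr}(AA_2)=-4U-6\operatorname{tr}(AA_2).$$
Substituting this in (9) proves the identity.

**The inequality.** Use the inner product $\langle X,Y\rangle=-\operatorname{tr}XY$ on $\mathfrak{su}(n)$. Nahm's equations give
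$$U'=6\langle T_1,[T_2,T_3]\rangle,\qquad U''=6\sum_i|T_i'|^2.$$
By Cauchy–Schwarz,
$$(U')^2=4\Bigl(\sum_i\langle T_i,T_i'\rangle\Bigr)^2\le\tfrac23\,UU''.$$
We have $U>0$, because a solution that vanishes at one point vanishes identically. The last inequality then says that $U^{-1/2}$ is concave.

At either endpoint $U=c_n/t^2+O(1)$, where the value of the Casimir operator gives
$$c_n=nj(j+1)=\frac{n(n^2-1)}4.$$
The concave function $U^{-1/2}$ lies below its tangent lines at the two endpoints. Hence
$$U(s)\ge\frac{c_n}{\min(s,2-s)^2}.$$
Equality cannot hold everywhere, since $U$ is smooth at $s=1$. Integrating gives $\operatorname{fp}\int_0^2U\,ds>-2c_n$, which is the required inequality. ∎

## 4. Binomial spectral curves cover an elliptic curve

Suppose that (2) is a spectral curve, with $3\le m\le n$. Then $a_1=a_2=0$. By Lemma 3,
$$a\ne0,\qquad n\in\{m,m+1\}.$$
By (1), the $2m$ roots of $a$ in $\mathbb P^1$, counted with multiplicity, are invariant under the antipodal map. Rotate so that $\infty$ is not a root.

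Let $C$ be the normalisation of the curve $\eta^m+a(\zeta)=0$. At this stage $C$ might be disconnected. Put
$$\omega=e^{2\pi i/m},\qquad \sigma=\sin(2\pi/m),\qquad \varrho(\eta,\zeta)=(\omega\eta,\zeta).$$

Consider $\beta=d\log f$ on $C$. It is holomorphic over finite $\zeta$. By (8), $\beta-d(2\eta/\zeta)$ is holomorphic at the $m$ points over $\infty$. So $\beta$ has no residues, and it defines a class
$$[\beta]\in H^1(C,2\pi i\mathbb Z).$$

Decompose $\beta=\sum_{k\in\mathbb Z/m}\beta_k$, where $\varrho^*\beta_k=\omega^k\beta_k$. All the poles belong to $\beta_1$. Since the periods of $\beta$ are imaginary,
$$\overline{[\beta_k]}=-[\beta_{-k}]. \tag{10}$$
For $k\ne\pm1$ both $\beta_k$ and $\beta_{-k}$ are holomorphic, so (10) and the Hodge decomposition force $\beta_k=0$. Thus
$$\beta=\beta_1+\beta_{-1}.$$
The form $\beta_{-1}$ is holomorphic, because $m\ge3$.

**Lemma 4.** *We have $\beta_{-1}=\kappa\,d\zeta/\eta$ for a constant $\kappa\neq0$. The roots of $a$ are simple, and $m\in\{3,4,6\}$.*

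*Proof.* By its transformation law, $\beta_{-1}=\kappa(\zeta)\,d\zeta/\eta$ with $\kappa$ rational. The form $d\zeta/\eta$ is holomorphic and nonzero away from the roots of $a$, including over $\infty$. So $\kappa$ is regular there.

Let $a(\zeta_0)=0$. A branch of $\log f$ is holomorphic near $(0,\zeta_0)$ in the $(\eta,\zeta)$-plane. Its $\omega^{-1}$-component, restricted to the curve, has the form $\eta^{m-1}h(\zeta)$ with $h$ holomorphic. Differentiating, and using $\eta^m=-a$, gives
$$\kappa=-a\frac{dh}{d\zeta}-\frac{m-1}m\,h\frac{da}{d\zeta}.$$
So $\kappa$ is regular everywhere, and hence constant. The formula also shows that $\kappa=0$ if $a$ has a multiple root.

Suppose that $\kappa=0$. By (10), $\beta_1=dg$ for a meromorphic function $g$ with poles only over $\infty$. Taking the $\omega$-component, we may assume that $g=\eta\,r(\zeta)$ with $r$ rational. Since $g-2\eta/\zeta$ is bounded over $\infty$, we have
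$$r=2/\zeta+O(\zeta^{-2}).$$
So $r$ has a finite pole. The function $g^m=-ar^m$ is regular at that point, so $a$ vanishes there to order at least $m$. The same holds at the antipodal point.

After another rotation we therefore have $a=-\lambda^m\zeta^m$ with $\lambda\ne0$. Apply Lemma 2 to the rotated monopole. On the component $\eta=\lambda\omega^k\zeta$ it gives $f=e^{2\lambda\omega^k}\tilde f$, so $f$ and $\tilde f$ are constant on that component. All these components meet over $0$, and they all meet over $\infty$. Hence $e^{2\lambda\omega^k}$ is independent of $k$. Then $\lambda(\omega-1)$ and $\lambda\omega(\omega-1)$ are both nonzero and imaginary, so $\omega$ is real. This contradicts $m\ge3$.

Thus $\kappa\ne0$, and the roots of $a$ are simple. Finally, $[\beta]/2\pi i$ is a nonzero integral class. It is an eigenvector of the integral operator $\varrho^*+(\varrho^*)^{-1}$ with eigenvalue $2\cos(2\pi/m)$. This number is therefore rational, so $m\in\{3,4,6\}$. ∎

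In particular, the curve $\eta^m+a=0$ is smooth and connected. Let $Z_1,\dots,Z_{2m}$ be its points with $\eta=0$. They are fixed by $\varrho$, and $\langle\varrho\rangle$ acts freely elsewhere.

The ring $\mathbb Z[\omega]=\mathbb Z+\mathbb Z\omega$ is a lattice of covolume $\sigma$. It contains the periods of the holomorphic form
$$\theta=\frac{\varrho^*\beta-\omega\beta}{2\pi i}=-\frac{\sigma\kappa}{\pi}\,\frac{d\zeta}\eta. \tag{11}$$
We obtain a nonconstant map
$$p:C\to E=\mathbb C/\mathbb Z[\omega],\qquad p(Q)=\int_{Z_1}^Q\theta,$$
which satisfies $p\circ\varrho=\omega^{-1}p$. The form $d\zeta/\eta$ vanishes to order $m-2$ at each $Z_i$ and nowhere else. So $p$ has local degree $m-1$ at each $Z_i$ and is otherwise unramified. Let $d$ be the degree of $p$.

**Lemma 5.** *We have*
$$\kappa=\frac{\pi d}{2m\sigma},\qquad \frac i2\int_{\mathbb C}|a|^{-2/m}\,d\zeta\wedge d\bar\zeta=\frac{4m\sigma}d, \tag{12}$$
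*and*
$$d<\frac{2\sigma}{3\pi}\,n(n^2-1). \tag{13}$$

*Proof.* Near each point over $\infty$, the form $\beta_1$ has a primitive $2\eta/\zeta+O(1)$. By (10) and Riemann's bilinear relation,
$$\int_C\beta_{-1}\wedge\overline{\beta_{-1}}=-\int_C[\beta_{-1}]\cup[\beta_1]
=2\pi i\sum_{\zeta=\infty}\operatorname{Res}\Bigl(\frac{2\eta}\zeta\,\beta_{-1}\Bigr)=-4\pi i\,m\kappa.$$
In the last step, each of the $m$ residues of $2\kappa\,d\zeta/\zeta$ equals $-2\kappa$. Since $E$ has area $\sigma$,
$$\sigma d=\frac i2\int_C\theta\wedge\bar\theta=\frac{\sigma^2}{\pi^2}\cdot2\pi m\kappa.$$
This gives the value of $\kappa$. Writing the same area integral as an integral over the $\zeta$-plane gives the second formula in (12).

Now apply Theorem B, in which $a_2=0$. The sheet $\eta=0$, if present, contributes nothing. The form $\eta\beta_1$ transforms under $\varrho$ by $\omega^2\ne1$, so its sum over the sheets of $C$ is zero. Also $\eta\beta_{-1}=\kappa\,d\zeta$. The left side in Theorem B is therefore $m\kappa=\pi d/(2\sigma)$, and (13) follows. ∎

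## 5. Proof of Theorem A

The four Platonic monopoles exist by [HMM, HS]. We continue with the notation of §4 and prove that there are no others.

### Step 1. The degree

Multiplication by $\omega$ has $|1-\omega|^2$ fixed points on $E$. This number is $3,2,1$ for $m=3,4,6$ respectively. Each $p(Z_i)$ is one of these fixed points.

For a fixed point $e$, let $r_e$ be the number of $Z_i$ above it. The rest of the fibre consists of free $\varrho$-orbits of unramified points. Hence
$$d\in(m-1)r_e+m\mathbb Z_{\ge0},\qquad \sum_er_e=2m. \tag{14}$$

If $n=m+1$, then by Lemma 3 the functions $f$ and $f\circ\varrho$ take a single value on all the $Z_i$. The integrals of $\beta$ and $\varrho^*\beta$ from $Z_1$ to $Z_i$ then lie in $2\pi i\mathbb Z$. By (11), $p(Z_i)=0$ for all $i$, so $r_0=2m$.

We now compare (14) with (13).

| $(n,m)$ | $\max r_e$ | consequence of (14) | consequence of (13) | conclusion |
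|---|---|---|---|---|
| $(3,3)$ | $\ge2$ | $d\ge4$ | $d<8\sqrt3/\pi<5$ | $d=4$ |
| $(4,3)$ | $6$ | $d\ge12$ | $d<20\sqrt3/\pi<12$ | impossible |
| $(4,4)$ | $\ge4$ | $d\ge12$ | $d<40/\pi<13$ | $d=12$ |
| $(5,4)$ | $8$ | $d\in24+4\mathbb Z_{\ge0}$ | $d<80/\pi<26$ | $d=24$ |
| $(6,6)$ | $12$ | $d\ge60$ | $d<70\sqrt3/\pi<39$ | impossible |
| $(7,6)$ | $12$ | $d\in60+6\mathbb Z_{\ge0}$ | $d<112\sqrt3/\pi<62$ | $d=60$ |

In case $(3,3)$ it follows that every $r_e$ equals $2$. In case $(4,4)$ both $r_e$ equal $4$. So in all four surviving cases, $d=(m-1)r_e$ whenever $r_e\ne0$. Thus *a fibre of $p$ that contains some $Z_i$ consists entirely of such points*.

### Step 2. The roots up to a Möbius transformation

The map $p$ descends to a map of degree $d$,
$$q:\mathbb P^1=C/\langle\varrho\rangle\longrightarrow E/\langle\omega\rangle\cong\mathbb P^1.$$
At a root of $a$, the local degree of $q$ is $m-1$. At the image of any other point $Q\in C$, it is the order of the stabiliser of $p(Q)$ in $\langle\omega\rangle$.

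The map $E\to E/\langle\omega\rangle$ has three branch values. Their orders are $(3,3,3)$, $(4,4,2)$ and $(6,3,2)$ for $m=3,4,6$ respectively. So $q$ is branched only over these three values. By Step 1, its local degree is constant on each of the three fibres:

| $(n,m)$ | $d$ | local degrees of $q$ | roots of $a$ |
|---|---|---|---|
| $(3,3)$ | $4$ | $(2,2,2)$ | all three fibres |
| $(4,4)$ | $12$ | $(3,3,2)$ | the first two fibres |
| $(5,4)$ | $24$ | $(3,4,2)$ | the first fibre |
| $(7,6)$ | $60$ | $(5,3,2)$ | the first fibre |

Thus $q$ is an orbifold covering of a sphere with three cone points of the listed orders. Its source is simply connected, so it is the universal covering. Hence $q$ is the quotient by a group of Möbius transformations, conjugate to the standard rotation group $C_2\times C_2$, $A_4$, $S_4$ or $A_5$ respectively.

The last column now shows that the root set of $a$ is $g(\mathcal V)$ for some Möbius transformation $g$. Here $\mathcal V$ is the vertex set of a regular octahedron, cube, cube or icosahedron respectively.

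### Step 3. The transformation $g$ is a rotation

Let $\iota$ be the antipodal map. It preserves the roots of $a$. So $g^{-1}\iota g$ is an anticonformal involution of the sphere that has no fixed point and preserves $\mathcal V$.

The group of all conformal and anticonformal maps preserving $\mathcal V$ is finite, so it fixes a point of the hyperbolic ball. It contains the rotation group of $\mathcal V$, whose only fixed point is the centre. It therefore lies in $O(3)$.

The only involution in $O(3)$ with no fixed point on the sphere is $\iota$. So $g$ commutes with $\iota$. It then fixes the centre of the ball, and is a rotation.

### Step 4. The scale and the sign

Take two monopoles with the same pair $(n,m)$. By Step 3 we may rotate them so that their polynomials have the same roots, none of them at $\infty$. By (1) the polynomials are $a$ and $ca$ with $c$ real. The two monopoles have the same $d$. So (12) shows that they have the same $\kappa$, and that $c=\pm1$.

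Suppose that $m\in\{4,6\}$ and $c=-1$. Put $\lambda=e^{\pi i/m}$. The map $\eta\mapsto\lambda\eta$ identifies the two curves, and it pulls the second form (11) back to $\theta/\lambda$. Thus both $\theta$ and $\theta/\lambda$ have periods in $\mathbb Z[\omega]$. Some period is nonzero, so $\lambda\in\mathbb Q(\omega)$. This is false for $m=4$ and $m=6$. Hence $c=1$.

If $m=3$, rotate so that $a$ is a multiple of $\zeta(\zeta^4-1)$. The rotation $(\eta,\zeta)\mapsto(i\eta,i\zeta)$ then exchanges the curves $\eta^3\pm a=0$.

So each of the four pairs $(n,m)$ admits at most one spectral curve up to rotation. It must be that of the Platonic monopole. ∎

**Corollary.** *Suppose that the spectral curve of a monopole of charge $n\ge2$ is invariant under $(\eta,\zeta)\mapsto(e^{2\pi i/m}\eta,\zeta)$, where $m\ge3$ and $n<2m$. Then the monopole is Platonic.*

*Proof.* Invariance forces $a_r=0$ unless $m\mid r$. Lemma 3 excludes $P=\eta^n$, so $P$ has the form (2). ∎

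The condition $n<2m$ is automatic for $n\le5$. We make no claim about non-binomial invariant curves with $n\ge2m$.

## 6. Proof of Theorem C

This section is independent of §§2–5, and we reuse some letters. We show that the real part of a genus two theta divisor consists of two arcs transverse to the flow. The number of crossings is then a lattice count.

### The quotient curve

Put $z=\zeta$, $w=-\chi^{-1/3}\eta$ and $\rho=e^{2\pi i/3}$. The curve (3) becomes
$$S:\quad w^3=(z^3-\alpha^3)(z^3+\alpha^{-3}).$$
The automorphism $(z,w)\mapsto(\rho z,\rho w)$ acts freely. Let $\varpi:S\to X$ be the quotient map. With $x=w/z$ and $y=z^3$, the quotient is the genus two curve
$$X:\quad x^3=y+b-y^{-1}.$$

The function $y$ has degree three. It is totally ramified at the points $P_0,P_\infty,Q_+,Q_-$ where $y=0,\infty,\alpha^3,-\alpha^{-3}$ respectively. The function $x$ has simple poles at $P_0$ and $P_\infty$. A basis of holomorphic forms is
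$$\varphi_0=\frac{dy}{3yx^2}=\frac{z\,dz}{w^2},\qquad \varphi_1=x\varphi_0=\frac{dz}w.$$
The divisor of $\varphi_0$ is $P_0+P_\infty$. Let $\Lambda\subset\mathbb C^2$ be the period lattice of $(\varphi_0,\varphi_1)$, and let $u$ be the Abel map based at $P_0$.

We use the real structure $(x,y)\mapsto(\bar x,\bar y)$. Its fixed locus consists of two arcs from $P_0$ to $P_\infty$, one with $y>0$ and one with $y<0$. Integration along these arcs lifts $u$ to an $\mathbb R^2$-valued map on each of them. The formula for $\varphi_0$ shows that **the first coordinate of $u$ is strictly increasing along each arc**.

Put $I=u(Q_+)$, $J=u(Q_-)$ and $\gamma=\alpha(1+\alpha^6)^{-1/3}$. Euler's integral and Pfaff's transformation give, as in [BE1, §5],
$$I=\frac{2\pi}{3\sqrt3}F(t)\,(\gamma^2,-\gamma),\qquad J=\frac{2\pi}{3\sqrt3}F(1-t)\,(\gamma^2,\gamma). \tag{15}$$
These vectors are linearly independent.

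The hyperelliptic involution $(x,y)\mapsto(x,-1/y)$ negates both forms. It exchanges the two arcs, the points $P_0,P_\infty$, and the points $Q_\pm$. So the total integral along either arc is
$$e=I+J.$$

### The real lattice

Consider the interval $[-\alpha^{-3},+\infty]$ in the $y$-sphere. Its complement is a disc containing no branch value. Its preimage in $X$ is therefore a graph whose cycles generate $H_1(X,\mathbb Z)$. This graph has vertices $Q_-,P_0,Q_+,P_\infty$, and consecutive vertices are joined by three edges.

The automorphism $x\mapsto\rho x$ acts on $(\varphi_0,\varphi_1)$ by $D=\operatorname{diag}(\rho,\rho^2)$. The integrals along the three groups of edges are $-D^kJ$, $D^kI$ and $D^kJ$, for $k=0,1,2$. Differences of parallel edges generate the cycles, so
$$\Lambda=(1-D)\bigl(\mathbb Z[D]I+\mathbb Z[D]J\bigr).$$

Each element of $\mathbb Z[D]I+\mathbb Z[D]J$ has the form $\xi+D\xi'$ with $\xi,\xi'\in\mathbb ZI+\mathbb ZJ$. The imaginary part of $D$ is invertible. So this expression is unique, and the element is real exactly when $\xi'=0$. Since $(1-\rho)\mathbb Z[\rho]\cap\mathbb Z=3\mathbb Z$, we obtain
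$$\Lambda\cap\mathbb R^2=3\mathbb ZI+3\mathbb ZJ.$$
Consequently
$$\Lambda':=(\Lambda\cap\mathbb R^2)+\mathbb Ze=\mathbb Ze\oplus\mathbb Ze',\qquad e'=I-2J.$$

By (4) and (15),
$$v:=m_1e+n_1e'=(m_1+n_1)I+(m_1-2n_1)J=(0,\,2\chi^{1/3}).$$
Let $\operatorname{pr}$ denote the first coordinate, and put $\Delta=\operatorname{pr}(e)>0$. The hypothesis on $(n_1,m_1)$ implies $n_1\ne0$, so $\operatorname{pr}(e')=-m_1\Delta/n_1$. Since $n_1$ and $m_1$ are coprime,
$$\operatorname{pr}(\Lambda')=\frac{\Delta}{|n_1|}\mathbb Z,\qquad \Lambda'\cap\ker\operatorname{pr}=\mathbb Zv. \tag{16}$$

### The flow

We have $L^s=\varpi^*M^s$, where $M^s$ has transition function $\exp(s\chi^{1/3}x)$ for the cover of $X$ by $X\setminus\{P_\infty\}$ and $X\setminus\{P_0\}$. By Serre duality, the point of $\mathbb C^2/\Lambda$ representing $M^s$ is
$$\epsilon s\chi^{1/3}\operatorname{Res}_{P_0}(x\varphi_0,x\varphi_1)=\epsilon s\chi^{1/3}(0,1)=\epsilon sv/2.$$
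Here $\epsilon=\pm1$ is a sign fixed by conventions, and it plays no role.

Also $\mathcal O_S(1)=\varpi^*\mathcal O(P_0)$, and $z$ has divisor $\varpi^*(P_0-P_\infty)$. Decomposing under the deck group gives
$$H^0(S,L^s(1))\cong\bigoplus_{r=0}^2H^0\bigl(X,M^s(P_0+r(P_\infty-P_0))\bigr).$$
Each bundle on the right has degree one. It has a nonzero section exactly when it is $\mathcal O(Q)$ for a point $Q$. In that case $Q$ is unique and the space of sections has dimension one. The condition on $Q$ is
$$u(Q)\equiv\epsilon sv/2+re\pmod\Lambda.$$

For real $s$ the right side is real. Then $u(\bar Q)\equiv u(Q)$, so $Q$ is real, because the Abel map is injective. The class of $e$ has order three, so $Q$ determines $r$. Hence, for real $s$,
$$h^0(S,L^s(1))=\#\{Q\in X(\mathbb R):u(Q)-\epsilon sv/2\in\Lambda'\}. \tag{17}$$

### The count

By (16), a real point $Q$ occurs in (17) for some $s$ if and only if
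$$\operatorname{pr}u(Q)\in\frac\Delta{|n_1|}\mathbb Z.$$
In that case $s$ is unique modulo $2$.

Along each arc, $\operatorname{pr}u$ increases strictly from $0$ to $\Delta$. So the points that occur are $P_0$, $P_\infty$, and exactly $|n_1|-1$ interior points of each arc. The points $P_0$ and $P_\infty$ correspond to $s\equiv0$.

Suppose that distinct points $Q,Q'$ correspond to the same $s$. Then $u(Q)-u(Q')\equiv\pm e$ modulo $\Lambda$. After exchanging the points if necessary, we have
$$Q+P_0\sim Q'+P_\infty.$$
On a genus two curve, linearly equivalent effective divisors of degree two are either equal or both canonical. Since $P_0+P_\infty$ is canonical, either case gives $Q=P_\infty$ and $Q'=P_0$.

The interior points therefore give exactly $2(|n_1|-1)$ distinct values of $s\in(0,2)$. At each of them $h^0(S,L^s(1))=1$.

### Simplicity

At such a value of $s$, the nonzero section of $L^s(1)$ has divisor $\varpi^*Q$, with $Q\ne P_0,P_\infty$. By Riemann's singularity theorem, the theta divisor of $S$ is smooth at this point. Its tangent hyperplane is the annihilator of the holomorphic form, unique up to scale, that vanishes on $\varpi^*Q$. That form is
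$$\varpi^*\bigl(\varphi_1-x(Q)\varphi_0\bigr).$$
Its pairing with the velocity of $s\mapsto L^s$ is $3\epsilon\chi^{1/3}\ne0$. So the flow crosses the theta divisor transversally, and the zero is simple. ∎

## References

[Bi] R. Bielawski, *Reducible spectral curves and the hyperkähler geometry of adjoint orbits*, arXiv:math/0605309.

[BDH] H. W. Braden and L. Disney-Hogg, *Towards a classification of charge-3 monopoles with symmetry*, arXiv:2303.18189.

[BE1] H. W. Braden and V. Z. Enolski, *Monopoles, curves and Ramanujan*, arXiv:0704.3939.

[BE2] H. W. Braden and V. Z. Enolski, *On the tetrahedrally symmetric monopole*, Comm. Math. Phys. 299 (2010); arXiv:0908.3449.

[BE3] H. W. Braden and V. Z. Enolski, *On the existence of non-abelian monopoles: the algebro-geometric approach*, arXiv:1009.3837.

[D] S. K. Donaldson, *Nahm's equations and the classification of monopoles*, Comm. Math. Phys. 96 (1984), 387–407.

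[ES] N. Ercolani and A. Sinha, *Monopoles and Baker functions*, Comm. Math. Phys. 125 (1989), 385–416.

[H1] N. J. Hitchin, *Monopoles and geodesics*, Comm. Math. Phys. 83 (1982), 579–602.

[H2] N. J. Hitchin, *On the construction of monopoles*, Comm. Math. Phys. 89 (1983), 145–190.

[H3] N. J. Hitchin, *Integrable systems in Riemannian geometry*, Surveys in Differential Geometry IV, International Press, 1998.

[HMM] N. J. Hitchin, N. S. Manton and M. K. Murray, *Symmetric monopoles*, Nonlinearity 8 (1995), 661–692; arXiv:dg-ga/9503016.

[HS] C. J. Houghton and P. M. Sutcliffe, *Octahedral and dodecahedral monopoles*, Nonlinearity 9 (1996), 385–401; arXiv:hep-th/9601147.
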